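\documentclass[english]{article}
\usepackage{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{defin}[teo]{Definition}
\newtheorem{Q}[teo]{Question}

\newcommand{\ZF}{\textsf{ZF}}
\newcommand{\ZFC}{\textsf{ZFC}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\crt}{crt}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\HOD}{HOD}
\DeclareMathOperator{\Ult}{Ult}

\title{A direct construction of the LD-algebras beyond I0}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dimonte showed that, for suitable $\alpha$, the weakly proper embeddings of $L(E^0_\alpha)$ form an LD-algebra. We give a short proof, in which $j\cdot k$ is the union of the images under $j$ of those subsets of $k$ that belong to the model. The proof needs no Skolem hulls or condensation, and it works for every inner model that contains $V_{\lambda+1}$.
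\end{abstract}

\section{Introduction}

An elementary embedding $j:V_\lambda\prec V_\lambda$ can be applied to another such embedding $k$: one cuts $k$ into pieces that lie in $V_\lambda$, moves them by $j$, and takes the union. The resulting operation satisfies the left distributive law
\begin{equation*}
 x\cdot(y\cdot z)=(x\cdot y)\cdot(x\cdot z),
\end{equation*}
so the embeddings form an LD-algebra. Laver \cite{Laver} proved that each nontrivial embedding generates a free subalgebra. This ties the large cardinal axiom I3 to a countable algebraic object, whose theory is presented in \cite{Dehornoy}.

For embeddings of $L(V_{\lambda+1})$, as in I0, and of the larger models $L(E^0_\alpha)$ of Woodin \cite{Woodin}, the pieces can no longer be cut by rank. Dimonte \cite{LD} defined an application for the weakly proper embeddings of $L(E^0_\alpha)$, under the assumption that this model satisfies $V=\HOD_{V_{\lambda+1}}$ and that its $\Theta$ has cofinality greater than $\lambda$ there. His main theorem is that the application is left distributive. He also showed that it is compatible with Laver's operation, that $j\cdot k$ is proper exactly when $k$ is, and that it yields algebras which restriction to $V_\lambda$ does not represent faithfully. The construction takes Skolem hulls of common fixed points of $j$ and $k$, forms a direct limit, identifies its collapse by a condensation lemma and a definability lemma for the $E^0_\alpha$-hierarchy, and finally replaces the resulting embedding by an ultrapower embedding.

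In this paper we prove these results without any of those steps. We take \emph{all} the pieces of $k$ that belong to the model. The restriction of $k$ to a surjective image of $V_{\lambda+1}$ is always such a piece, and $j$ is weakly proper exactly when the $j$-images of these sets cover the model. Hence the moved pieces already form a total map, and its elementarity and the distributive law follow as they do for I3. Both assumptions on $\alpha$ disappear, and the hierarchy itself plays no role. The proof also avoids a difficulty in the arXiv version of \cite{LD}, where $j$ is applied to restrictions of $k$ that are not in the domain of $j$.

The ingredients have earlier sources. The shape of the definition, the argument for elementarity and the identities relating application to composition come from the I3 case \cite{Laver}. Cutting along surjective images of $V_{\lambda+1}$ is Woodin's idea: he uses it to apply an I0-embedding to its own ultrafilter, in order to iterate it (\cite{Woodin}; see \cite[Definition 2.3]{DW}). The two lemmas of Section 2 are forms of standard calculations from that theory, for which see also \cite[Section 3]{Schlutzenberg}, and we prove them in full. Our contribution is to observe that they suffice for the whole algebra, if one works with the embeddings rather than with their ultrafilters.

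Section 2 fixes the notation and proves the two lemmas. Section 3 defines the application, proves the main theorem (Theorem \ref{main}) and derives its consequences. The construction and the main theorem rely on no outside result.

\section{Preliminaries}

We work in \ZFC. Fix a limit ordinal $\lambda$ and write $D=V_{\lambda+1}$. Let $\E_\lambda$ be the set of nontrivial elementary embeddings of $V_\lambda$ into itself, with Laver's application
\begin{equation*}
 j\cdot k=\bigcup_{\beta<\lambda}j(k\cap V_\beta).
\end{equation*}
In any LD-algebra, $\A_j$ and $\A_{j,k}$ denote the subalgebras generated by $\{j\}$ and by $\{j,k\}$. The free LD-algebra on one generator is $F_1$.

\begin{teo}[Laver \cite{Laver}]
\label{laver}
 $(\E_\lambda,\cdot)$ is an LD-algebra, and for every $j\in\E_\lambda$ the homomorphism $F_1\to\A_j$ that sends the generator to $j$ is an isomorphism.
\end{teo}

From now on $M$ is an inner model of \ZF{} with $D\subseteq M$, and $N=M\cap V_{\lambda+2}$. The case considered in \cite{LD} is $M=L(E^0_\alpha)$ and $N=E^0_\alpha$, where $\langle E^0_\alpha:\alpha<\Upsilon\rangle$ is the sequence defined in \cite{Woodin}. We will not need its definition.

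By an \emph{embedding} we mean an elementary $j:M\prec M$ with $\crt(j)<\lambda$ and $j(\lambda)=\lambda$. Such a $j$ fixes $V_\lambda$, $D$ and $N$. Its restriction $\rho(j)=j\rest V_\lambda$ belongs to $\E_\lambda$, and it is also an element of $D$. We write $j^n$ for the $n$-fold composition of $j$.

Let $\F$ be the class of functions in $M$ with domain $D$. For an embedding $j$ let
\begin{equation*}
 U_j=\{X\in N:\rho(j)\in j(X)\},
\end{equation*}
and let $\Ult(M,U_j)$ be the ultrapower formed with the functions in $\F$. The class of $f$ is $[f]$, and $c_y\in\F$ is the constant function with value $y$.

\begin{defin}[Woodin \cite{Woodin}]
 An embedding $j$ is \emph{weakly proper} if it is the ultrapower embedding given by $U_j$, that is, if there is an isomorphism $\pi:\Ult(M,U_j)\to M$ with $\pi([c_y])=j(y)$ for all $y\in M$. It is \emph{proper} if, in addition, the orbit $\langle j^n(X):n<\omega\rangle$ belongs to $M$ for every $X\in N$.
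\end{defin}

A weakly proper $j$ is determined by $U_j$, and hence by $j\rest N$. So the collection $\E(M)$ of weakly proper embeddings can be treated as a set.

\begin{defin}
 A set is \emph{small} if it is the range of a function in $\F$.
\end{defin}

If $A=\ran(f)$ is small, then so is $j(A)=\{j(f)(a):a\in D\}$. The pairing $u\oplus v=(\{0\}\times u)\cup(\{1\}\times v)$ injects $D\times D$ into $D$. Therefore the range of a function in $M$ with domain $D\times D$, $\omega\times D$ or $\omega$ is small as well.

The first lemma says that embeddings have many pieces inside $M$.

\begin{lem}
\label{pieces}
 If $k$ is an embedding and $A$ is small, then $k\rest A\in M$.
\end{lem}
\begin{proof}
 For $a\in D$ we have $k(a\cap V_\beta)=k(a)\cap V_{k(\beta)}$, so
 \begin{equation}
 \label{plus}
  k(a)=\bigcup_{\beta<\lambda}k(a\cap V_\beta).
 \end{equation}
 Thus $k\rest D$ is definable in $M$ from $\rho(k)$, and it belongs to $M$. If $A=\ran(f)$ with $f\in\F$, then
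 \begin{equation*}
  k\rest A=\{(f(a),\,k(f)(k(a))):a\in D\}
 \end{equation*}
 is definable in $M$ from $f$, $k(f)$ and $k\rest D$.
\end{proof}

The second lemma expresses weak properness as a covering property.

\begin{lem}
\label{cover}
 For an embedding $j$, the following are equivalent:
 \begin{enumerate}
  \item $j$ is weakly proper;
  \item every $x\in M$ is an element of $j(B)$ for some small $B$;
  \item every small set is a subset of $j(B)$ for some small $B$.
 \end{enumerate}
 In particular, $\E(M)$ is closed under composition.
\end{lem}
\begin{proof}
 $(1)\Rightarrow(2)$. Let $x=\pi([f])$ and $a=\pi([\mathrm{id}])$. The elements of $[u\mapsto\{g(u),h(u)\}]$ are always just $[g]$ and $[h]$, so $\pi$ respects pairs, and it sends $[u\mapsto(u,f(u))]$ to $(a,x)$. Since $[u\mapsto(u,f(u))]$ is an element of $[c_f]$, we get $(a,x)\in j(f)$. Hence $x\in j(\ran(f))$.

 $(2)\Rightarrow(1)$. By the definition of $U_j$, the map $\pi([f])=j(f)(\rho(j))$ is an isomorphism of $\Ult(M,U_j)$ with a subclass of $M$, and $\pi([c_y])=j(y)$. We check that it is onto. By (2), any $x\in M$ is $j(f)(a)$ for some $f\in\F$ and $a\in D$. Define $g:D\to D$ in $M$ by $g(u)=\{y:\exists z\in a\ (y,z)\in u\}$. Then
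 \begin{equation*}
  j(g)(\rho(j))=\{y\in V_\lambda:j(y)\in j(a)\}=a,
 \end{equation*}
 so $x=\pi([f\circ g])$.

 $(2)\Rightarrow(3)$. Let $f\in\F$. By (2), $f=j(g)(b)$ for some $g\in\F$ and $b\in D$. The set $B=\{g(u)(v):u,v\in D\}$ is small, where undefined values are read as $\emptyset$. By elementarity $j(B)=\{j(g)(u)(v):u,v\in D\}\supseteq\ran(f)$.

 $(3)\Rightarrow(2)$ holds because singletons are small.

 Finally, if $j$ and $k$ satisfy (3) and $A$ is small, there are small $B$ and $C$ with $A\subseteq j(B)$ and $B\subseteq k(C)$. Then $A\subseteq j(k(C))$, so $j\circ k$ satisfies (3).
\end{proof}

\section{The LD-algebra of weakly proper embeddings}

We identify an embedding with its graph.

\begin{defin}
 A \emph{fragment} of an embedding $k$ is a set $p\in M$ with $p\subseteq k$. For $j,k\in\E(M)$, the \emph{application} of $j$ to $k$ is
 \begin{equation*}
  j\cdot k=\bigcup\{j(p):p\text{ is a fragment of }k\}.
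 \end{equation*}
\end{defin}

\begin{prop}
\label{closed}
 If $j,k\in\E(M)$, then $j\cdot k\in\E(M)$ and
 \begin{equation}
 \label{braid}
  (j\cdot k)\circ j=j\circ k.
 \end{equation}
\end{prop}
\begin{proof}
 If $p$ and $q$ are fragments of $k$, then so is $p\cup q$, and therefore $j(p)\cup j(q)=j(p\cup q)$ is a function. So $j\cdot k$ is a directed union of functions. Its domain is $M$: by Lemma \ref{cover} any $x\in M$ lies in $j(A)$ for some small $A$, by Lemma \ref{pieces} $k\rest A$ is a fragment, and $j(A)=\dom(j(k\rest A))$.

 Let $\varphi$ be a formula and $x_1,\dots,x_n\in M$. Choose a fragment $p$ of $k$ with all the $x_i$ in $\dom(j(p))$. As $k$ is elementary,
 \begin{equation*}
  M\vDash\forall y_1,\dots,y_n\in\dom(p)\ \bigl(\varphi(y_1,\dots,y_n)\leftrightarrow\varphi(p(y_1),\dots,p(y_n))\bigr).
 \end{equation*}
 The same statement then holds of $j(p)$. Taking $y_i=x_i$ shows that $j\cdot k$ is elementary.

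 The fragment $\{(x,k(x))\}$ gives $(j\cdot k)(j(x))=j(k(x))$, which is \eqref{braid}. In particular $j\cdot k$ fixes $j(\lambda)=\lambda$ and moves $j(\crt(k))<\lambda$, so it is an embedding. Since $j\circ k$ is weakly proper, every $x\in M$ lies in $j(k(B))=(j\cdot k)(j(B))$ for some small $B$. As $j(B)$ is small, $j\cdot k$ is weakly proper by Lemma \ref{cover}.
\end{proof}

\begin{teo}
\label{main}
 Let $M$ be any inner model of \ZF{} that contains $V_{\lambda+1}$, for instance $L(E^0_\alpha)$ with $\alpha<\Upsilon$. Then $(\E(M),\cdot)$ is an LD-algebra: for all $j,k,h\in\E(M)$,
 \begin{equation*}
  j\cdot(k\cdot h)=(j\cdot k)\cdot(j\cdot h).
 \end{equation*}
\end{teo}
\begin{proof}
 Let $p$ be a fragment of $h$. Then $k(p)$ is a fragment of $k\cdot h$, so
 \begin{equation*}
  j(k(p))\subseteq j\cdot(k\cdot h).
 \end{equation*}
 Also $j(p)$ is a fragment of $j\cdot h$, so by \eqref{braid}
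 \begin{equation*}
  j(k(p))=(j\cdot k)(j(p))\subseteq(j\cdot k)\cdot(j\cdot h).
 \end{equation*}
 Taking the union over $p$, both sides of the law are functions on $M$ that extend $(j\circ k)\cdot h$. The latter is defined on all of $M$, by Lemma \ref{cover} and Proposition \ref{closed}, so the three functions are equal.
\end{proof}

Let us compare this operation with the one in \cite{LD}; our comments refer to the arXiv version. There the application is given by $j(k\rest Z_s)$ on certain Skolem hulls $Z_s\supseteq N$. This expression cannot be taken literally. If $k\rest Z_s$ were in $M$, then $U_k$ would be in $M$ and $k$ would be definable in $M$, whereas under \ZF{} no nontrivial elementary embedding of the universe into itself is definable from parameters \cite{Suzuki}. So $j$ has to be applied to pieces of $k\rest Z_s$ that belong to $M$. However the pieces are chosen, their images are subsets of $j\cdot k$. The remaining steps in \cite{LD}, a transitive collapse and the passage to an ultrapower, do not change the action on $N$, and this action determines a weakly proper embedding. Hence the construction of \cite{LD}, read in this way, yields exactly $j\cdot k$.

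We turn to the structure of the algebra, beginning with its relation to the I3 case.

\begin{prop}
\label{hom}
 The map $\rho:\E(M)\to\E_\lambda$ is a homomorphism, and $\A_j$ is free for every $j\in\E(M)$.
\end{prop}
\begin{proof}
 The set $\rho(k)$ is a fragment of $k$, and $j(\rho(k))$ has domain $V_\lambda$. So $\rho(j\cdot k)=j(\rho(k))$, which equals $\rho(j)\cdot\rho(k)$ by \eqref{plus}. The canonical surjection $F_1\to\A_j$ followed by $\rho$ is the canonical map $F_1\to\A_{\rho(j)}$, which is injective by Theorem \ref{laver}. Hence $F_1\to\A_j$ is an isomorphism.
\end{proof}

Fragments also show how the application acts on properness.

\begin{prop}
\label{proper}
 For $j,k\in\E(M)$, the embedding $j\cdot k$ is proper if and only if $k$ is proper.
\end{prop}
\begin{proof}
 Suppose that $k$ is proper and let $X\in N$. Choose $f\in\F$ with $X\in j(\ran(f))$. As $j(N)=N$, we may assume that $\ran(f)\subseteq N$. Then $f$ is coded by $Y=\{u\oplus v:u\in D,\ v\in f(u)\}\in N$, and $k^n(Y)$ codes $k^n(f)$ in the same way. The orbit of $Y$ under $k$ is in $M$, so the orbit of $f$ is too, and
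 \begin{equation*}
  A=\{k^n(f)(u):n<\omega,\ u\in D\}
 \end{equation*}
 is small. Since $k(k^n(f)(u))=k^{n+1}(f)(k(u))$, the fragment $p=k\rest A$ maps $A$ into $A$. Thus $j(p)$ is a fragment of $j\cdot k$ that maps $j(A)$ into $j(A)$. As $X\in j(A)$, the orbit of $X$ under $j\cdot k$ is defined in $M$ by iterating $j(p)$.

 Suppose now that $j\cdot k$ is proper and let $X\in N$. The orbit $s$ of $j(X)$ under $j\cdot k$ belongs to $M$, and $s(n)=j(k^n(X))$ by \eqref{braid}. Its range is small, so $\ran(s)\subseteq j(B)$ for some small $B$, by Lemma \ref{cover}. Then $k^n(X)\in B$ for all $n$. So the orbit of $X$ under $k$ is $(j\rest B)^{-1}\circ s$, which is in $M$ by Lemma \ref{pieces}.
\end{proof}

As in \cite{LD}, an algebra that differs from its restriction to $V_\lambda$ now comes from an earlier existence theorem.

\begin{teo}[Dimonte \cite{partially}]
\label{pair}
 Assume that $L(E^0_\xi)\nvDash V=\HOD_{V_{\lambda+1}}$ for some $\xi<\Upsilon$. Then for some $\alpha<\xi$ there are $j,k\in\E(L(E^0_\alpha))$ such that $j$ is proper, $k$ is not proper, and $\rho(j)=\rho(k)$.
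\end{teo}

\begin{cor}
 For such $j$ and $k$, the map $\rho$ is not injective on $\A_{j,k}$, the free subalgebras $\A_j$ and $\A_k$ are disjoint, and $j\cdot k\neq k\cdot j$.
\end{cor}
\begin{proof}
 The first claim holds because $j\neq k$. By Proposition \ref{proper} and induction on words, the value of a word in $j$ and $k$ is proper exactly when its rightmost letter is $j$. This gives the other two claims.
\end{proof}

\section{Open Problems}

Since \cite{LD} appeared, Brooke-Taylor, Cramer and Miller Edwards \cite{BCM} have obtained from I2 two elements of $\E_\lambda$ that generate a free LD-algebra. The pair of Theorem \ref{pair} is of a different kind, because its two members have the same restriction to $V_\lambda$. The following question, which goes back to \cite{LD}, is not settled by our argument.

\begin{Q}
 Can $j$ and $k$ be chosen in Theorem \ref{pair} so that $\A_{j,k}$ is free?
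\end{Q}

Propositions \ref{hom} and \ref{proper} separate two words if they end in different letters, or if they remain inequivalent after the two letters are identified. They do not separate $j\cdot j$ from $k\cdot j$. By the definition of the application, this first test case takes a concrete form.

\begin{Q}
 For $j$ and $k$ as in Theorem \ref{pair}, is there a fragment $p$ of $j$ such that $j(p)$ and $k(p)$ disagree at a point of their common domain?
\end{Q}

\begin{thebibliography}{9}

\bibitem{BCM} A. D. Brooke-Taylor, S. Cramer and S. K. Miller Edwards, \emph{A free two-generated left distributive algebra of elementary embeddings}, arXiv:2508.02244.

\bibitem{Dehornoy} P. Dehornoy, \emph{Braids and Self-Distributivity}, Progress in Mathematics 192, Birkh\"auser, 2000.

\bibitem{partially} V. Dimonte, \emph{A partially non-proper ordinal beyond $L(V_{\lambda+1})$}, Ann. Pure Appl. Logic 163 (2012), 1309--1321.

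\bibitem{LD} V. Dimonte, \emph{LD-algebras beyond I0}, arXiv:1701.01343; journal version in Notre Dame J. Formal Logic 60 (2019), 395--405.

\bibitem{DW} V. Dimonte and L. Wu, \emph{A general tool for consistency results related to I1}, arXiv:1510.03287.

\bibitem{Laver} R. Laver, \emph{The left distributive law and the freeness of an algebra of elementary embeddings}, Adv. Math. 91 (1992), 209--231.

\bibitem{Schlutzenberg} F. Schlutzenberg, \emph{On the consistency of ZF with an elementary embedding from $V_{\lambda+2}$ into $V_{\lambda+2}$}, arXiv:2006.01077.

\bibitem{Suzuki} A. Suzuki, \emph{No elementary embedding from $V$ into $V$ is definable from parameters}, J. Symbolic Logic 64 (1999), 1591--1594.

\bibitem{Woodin} W. H. Woodin, \emph{Suitable extender models II: beyond $\omega$-huge}, J. Math. Log. 11 (2011), 115--436.

\end{thebibliography}

\end{document}
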